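\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}
\title{The quadratic bound in the complemented subspaces theorem is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite-dimensional real Banach space whose finite-dimensional subspaces are all $\lambda$-complemented. The quantitative form of the Lindenstrauss--Tzafriri theorem says that the Banach--Mazur distance $d_X$ from $X$ to a Hilbert space is at most $4\lambda^2$. We prove that neither the exponent $2$ nor the constant $4$ can be lowered. For every $\lambda>1$ there are spaces, of finite or infinite dimension, in which all closed subspaces are $\lambda$-complemented and $d_X$ is at least $(2\lambda-1)^2-\varepsilon$. Their unit balls are built from random points on spheres of rapidly growing dimensions. If projections are measured by $\|2P-I\|$, we obtain the exact optimal bound in infinite dimensions. We also prove that $d_X\leq C\lambda^2$ for finite-dimensional spaces, so that the optimal exponent is $2$ in that case too.
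\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A subspace $E\subseteq X$ is \emph{$\lambda$-complemented} if it is the range of a linear projection $P:X\to X$ with $\|P\|\leq\lambda$. We write $\lambda(X)$ for the infimum of those $\lambda$ for which every finite-dimensional subspace of $X$ is $\lambda$-complemented. The \emph{Euclidean distance} $d_X$ is the infimum of those $d$ for which $X$ has an inner product norm $|\cdot|$ with $|x|\leq\|x\|_X\leq d|x|$ for all $x$. Orthogonal projections show that $\lambda(X)\leq d_X$.

Estimates in the opposite direction have a long history. Kakutani \cite{kakutani} proved that $\lambda(X)=1$ forces $d_X=1$ when $\dim X\geq3$. Lindenstrauss and Tzafriri \cite{lt} solved the complemented subspaces problem by showing that, for infinite-dimensional $X$, the distance $d_X$ is at most a constant times $\lambda(X)^4$. A quadratic estimate appeared soon afterwards, see the paper of Kadets and Mityagin \cite{km}. In the form given by Albiac and Kalton \cite[Chapter 12]{ak} it reads
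\begin{equation}\label{classical}
d_X\leq4\lambda(X)^2.
\end{equation}
These proofs place an arbitrarily large Euclidean subspace next to a given subspace of $X$, and so they need infinite dimension. A polynomial estimate for finite-dimensional spaces, with a larger exponent, was found by Figiel, Lindenstrauss and Milman \cite{flm}. The finite-dimensional case was studied further by Kalton \cite{kalton}.

The quantitative problem is thus to determine the function
$$D(\lambda)=\sup\{d_X:\ \dim X=\infty,\ \lambda(X)\leq\lambda\}.$$
For $\lambda\leq2$, Kalton \cite{kalton} answered a question from \cite{km} by proving that $D(\lambda)\leq1+C\sqrt{\lambda-1}$, and that this is best possible up to the value of $C$. For large $\lambda$ we know of no earlier lower bound growing faster than linearly. To our knowledge it has remained open whether the exponent in \eqref{classical} can be lowered, and even whether $d_X\leq C\lambda(X)$ always holds.

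In this paper we settle this problem. It is convenient to measure a projection $P$ by the norm of the reflection $2P-I$.

\begin{theorem}[Optimality of the quadratic bound]\label{main}
Let $\mu>1$ and $\varepsilon>0$. There is a Banach space $X$ with
$$d_X>\mu^2-\varepsilon$$
in which every closed subspace is the range of a projection $P$ satisfying $\|2P-I\|\leq\mu$, and hence $\|P\|\leq\frac{\mu+1}{2}$. The space $X$ can be chosen finite-dimensional, and it can also be chosen isomorphic to $\ell_2$.
\end{theorem}

Together with \eqref{classical} this gives
\begin{equation}\label{twosided}
(2\lambda-1)^2\leq D(\lambda)\leq4\lambda^2\qquad\text{for every }\lambda\geq1.
\end{equation}
So both the exponent and the constant in \eqref{classical} are optimal.

Our second result supplies matching upper bounds. Let $\mu(X)$ be defined as $\lambda(X)$ was, with $\|2P-I\|$ in place of $\|P\|$.

\begin{theorem}[Upper bounds on the Euclidean distance]\label{upper}
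Let $X$ be a real Banach space.
\begin{enumerate}
\item If $\dim X=\infty$, then $d_X\leq\mu(X)^2$.
\item If $\dim X<\infty$, then $d_X\leq C\lambda(X)^2$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

By Theorem \ref{main}, the first estimate is exact for every value of the bound $\mu$, and the second is optimal up to the value of $C$. Part (1) is a refinement of the classical argument for \eqref{classical}. We are not aware of an earlier proof of part (2), but the main contribution of the paper is Theorem \ref{main}.

The construction resembles a scheme used by Kobos \cite{kobos} for a different question, namely uniform lower bounds on the norms of hyperplane projections. There, points are drawn at random from the sphere, and a union bound shows that the vertices and the facet normals of their convex hull are in quantitative general position. An arbitrary hyperplane is then handled by a deterministic dichotomy: it either passes close to many vertices or goes deep through many facets. We also use random vertices and facet normals, their general position, and a dichotomy. However, we measure general position by inner products instead of determinants, we impose it on many scales at once, and we use it to produce projections instead of excluding them. The use of random polytopes in problems on Banach--Mazur distances and projections goes back to Gluskin \cite{gluskin} and Szarek \cite{szarek}. The link between complemented subspaces and traces of nuclear operators is classical, see \cite{jkmr} and \cite{tomczak}.

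Informally, the unit ball has vertices $\pm r^2x_i$ and facets given by $\pm r^2y_i$, where $x_i$ and $y_i$ are independent random unit vectors with a common, very uneven covariance. This makes $d_X$ at least about $r^4$. By trace duality, an obstruction to a good projection is a probability distribution on pairs consisting of a vector and a functional. On all scales but one, a given vertex is either heavy or light for this distribution. Heavy vertices are few, so they are almost orthonormal and can be shortened by a change of the Euclidean structure. The contributions of light vertices that are too large for this treatment cancel, by general position.

The norm of a Hilbert space is denoted by $|\cdot|$, and $a\otimes b$ is the operator $z\mapsto\langle z,b\rangle a$. We write $\|\cdot\|_1$ for the trace norm and $S^\circ$ for the polar of a symmetric set $S$. For a finite-rank operator $T$ on a Banach space $X$, let $\nu(T)$ be the infimum of $\sum_t\|a_t\|_X\|f_t\|_{X^*}$ over all finite representations $T=\sum_tf_t(\cdot)a_t$. Thus $|\tr(RT)|\leq\|R\|\nu(T)$ for every bounded operator $R$.

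Section \ref{general} contains the deterministic part of the construction. In Section \ref{random} we verify its assumptions for random points and deduce Theorem \ref{main}. Theorem \ref{upper} is proved in Section \ref{uppersec}, and Section \ref{concluding} collects some further remarks.

\section{Proof of the projection estimate for points in general position}\label{general}

Fix $r>1$ and a positive integer $L$, and put $\kappa=\sqrt{r^2-1}$. For a large integer $n$ and $1\leq l\leq L$ let
$$n_0=n^{L+1},\qquad n_l=n_{l-1}^{16},\qquad N=n_L^4,\qquad\tau_l=\frac{\log n}{\sqrt{n_l}}.$$
In this section and the next, $o(1)$ denotes a quantity whose size is bounded by a function of $r,L,n$ alone that tends to $0$ as $n\to\infty$. Constants in $O(\cdot)$ depend only on $r$. We always assume that $n$ is large enough in terms of $r$ and $L$.

Consider the orthogonal sum $H=G\oplus H_1\oplus\dots\oplus H_L$, where $\dim H_l=n_l$ and $G$ is either $\{0\}$ or $\ell_2$. Let $\Omega=\{1,\dots,L\}\times\{1,\dots,N\}$, and call $l$ the \emph{level} of $(l,i)\in\Omega$. Unit vectors $u_{l,i},v_{l,i}\in H_l$, indexed by $\Omega$, are said to be in \emph{general position} if the following conditions hold.
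\begin{enumerate}
\item[(G1)] For every $l$, any two of the $2N$ vectors $u_{l,i},v_{l,i}$ have inner product at most $\tau_l$ in absolute value.
\item[(G2)] If $l'\leq l$ and $U:H_l\to H_{l'}$ is a linear contraction, then
$$\max_m|\langle Uu_{l,i},v_{l',m}\rangle|\leq\tau_l$$
for all but at most $n_l^2$ indices $i$. The same holds with $u$ and $v$ interchanged.
\end{enumerate}
Applying (G2) to $U=v_{l,1}\otimes w/|w|$, we see that for every $w\in H_l$
\begin{equation}\label{onedirection}
|\langle u_{l,i},w\rangle|\leq\tau_l|w|\quad\text{for all but at most $n_l^2$ indices $i$.}
\end{equation}
We define unit vectors
$$x_i=\frac1{\sqrt L}\sum_{l=1}^Lu_{l,i},\qquad y_i=\frac1{\sqrt L}\sum_{l=1}^Lv_{l,i}\qquad(1\leq i\leq N).$$

\begin{proposition}\label{deterministic}
Suppose that the vectors $u_{l,i},v_{l,i}$ are in general position. Then $H$ has an equivalent norm $\|\cdot\|_X$ such that
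\begin{enumerate}[(a)]
\item $\|x_i\|_X\leq r^{-2}$ and $\|y_i\|_X\geq r^2$ for all $i$;
\item every closed subspace of $X=(H,\|\cdot\|_X)$ is the range of a projection $P$ with $\|2P-I\|\leq r^2+O(L^{-1/2})+o(1)$.
\end{enumerate}
\end{proposition}

We need three lemmas. For $c\in\mathbb R^\Omega$ write $u(c)=\sum_\omega c_\omega u_\omega$ and $v(c)=\sum_\omega c_\omega v_\omega$. A subset of $\Omega$ is \emph{moderate} if it has at most $n_{l-1}^7$ elements of level $l$, for every $l$.

\begin{lemma}\label{ortho}
Let $A,B\subseteq\Omega$ be moderate. There is an orthonormal system $\{\tilde u_\omega\}_{\omega\in A}\cup\{\tilde v_\omega\}_{\omega\in B}$, whose vectors of level $l$ lie in $H_l$, such that
\begin{equation}\label{close}
\Big|\sum_{\omega\in A}c_\omega(u_\omega-\tilde u_\omega)+\sum_{\omega\in B}c'_\omega(v_\omega-\tilde v_\omega)\Big|\leq o(1)(|c|+|c'|)
\end{equation}
for all $c,c'$. Moreover, if $\supp c\subseteq A$, $\supp c'\subseteq B$ and $z\in H$, then
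\begin{equation}\label{almost}
\begin{gathered}
|u(c)|\leq(1+o(1))|c|,\qquad|\langle u(c),v(c')\rangle|\leq o(1)|c||c'|,\\
\sum_{\omega\in A}\langle z,u_\omega\rangle^2\leq(1+o(1))|z|^2.
\end{gathered}
\end{equation}
The same estimates hold with $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
Let $\Gamma:\mathbb R^A\oplus\mathbb R^B\to H$ be given by $\Gamma(c,c')=u(c)+v(c')$. The Gram matrix $\Gamma^*\Gamma$ is block diagonal with respect to the levels and has ones on the diagonal. By (G1), the off-diagonal entries in a row of level $l$ have absolute sum at most $2n_{l-1}^7\tau_l=2(\log n)/n_{l-1}$. Hence $\|\Gamma^*\Gamma-I\|=o(1)$, which gives \eqref{almost}. The columns of the isometry $\Gamma(\Gamma^*\Gamma)^{-1/2}$ form the required system.
\end{proof}

The next lemma provides the cancellation mentioned in the Introduction.

\begin{lemma}\label{cancel}
Fix levels $l,l'$. On a finite probability space, let $i\in\{1,\dots,N\}$ be a random index and let $c\in\mathbb R^N$ be a random vector with $|c|\leq1$ and with support $\Sigma$. Suppose that
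\begin{enumerate}[(i)]
\item $\Prob(i=i_0\text{ and }c\neq0)\leq n_l^{-4}$ for every $i_0$;
\item either $\#\Sigma\leq1$ always, or else $\#\Sigma\leq n_{l'-1}^5$ always and $\Prob(m\in\Sigma)\leq2/n$ for every $m$.
\end{enumerate}
Then
$$\Big\|\E\,u_{l,i}\otimes\sum_mc_mv_{l',m}\Big\|_1=o(1).$$
The same holds with $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
By duality, this trace norm equals $\E\sum_mc_m\langle Uu_{l,i},v_{l',m}\rangle$ for some fixed contraction $U:H_l\to H_{l'}$. Put $w_m=U^*v_{l',m}$ and
$$Z=\sum_{m\in\Sigma}\langle u_{l,i},w_m\rangle^2.$$
By the Cauchy--Schwarz inequality it suffices to show that $\E Z=o(1)$. Note that $Z\leq2$ by \eqref{almost}.

If $l'\leq l$, then (G2) and (i) give
$$\E Z\leq2n_l^2\cdot n_l^{-4}+n_{l-1}^5\tau_l^2=o(1).$$

Now let $l'>l$. Let $M$ consist of $n_{l'-1}^7$ indices $m$ with the largest values of $|w_m|$. Summing over an orthonormal basis $(e_k)$ of $H_l$ and using \eqref{almost}, we get
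$$\sum_{m\in M}|w_m|^2=\sum_k\sum_{m\in M}\langle Ue_k,v_{l',m}\rangle^2\leq2n_l.$$
Therefore $|w_m|^2\leq2n_ln_{l'-1}^{-7}$ for $m\notin M$. These indices contribute at most $2n_ln_{l'-1}^{-2}\leq2/n_l$ to $Z$. For $m\in M$, it follows from \eqref{onedirection} and (i) that
$$\E\,\mathbf 1_{\{m\in\Sigma\}}\langle u_{l,i},w_m\rangle^2\leq|w_m|^2\big(n_l^{-2}+\tau_l^2\,\Prob(m\in\Sigma)\big).$$
Consequently
$$\E Z\leq\frac4{n_l}+\frac{\log^2n}{n_l}\sum_{m\in M}|w_m|^2\,\Prob(m\in\Sigma).$$
The last sum is at most $1$ in the first case of (ii), and at most $4n_l/n$ in the second. In both cases $\E Z=o(1)$.
\end{proof}

We now describe the part of the unit ball that lies between the special vertices and facets. For $0\leq j\leq L+1$, a subset of $\Omega$ is \emph{$j$-small} if it has at most $n_{l-1}^4n^j$ elements of level $l$, for every $l$. This number is at most $n_{l-1}^5$, so any union of $L$ such sets is moderate. Define seminorms $p_j$ and $p$ by
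$$p_j(z)^2=\max_{A\text{ is $j$-small}}\ \sum_{\omega\in A}\langle z,u_\omega\rangle^2,\qquad p(z)^2=\frac1L\sum_{j=1}^Lp_j(z)^2,$$
and define $q_j$ and $q$ in the same way using the vectors $v_\omega$. A sequence $c_1,\dots,c_L\in\mathbb R^\Omega$ is \emph{admissible} if $\supp c_j$ is $j$-small for every $j$. With $(c_j)$ ranging over admissible sequences and $z$ over $H$, let
\begin{align*}
\cA&=\Big\{z+\frac\kappa L\sum_{j=1}^Lu(c_j):\ |z|^2+\kappa^2q(z)^2+\frac1L\sum_{j=1}^L|c_j|^2\leq1\Big\},\\
\cB&=\Big\{z+\frac\kappa L\sum_{j=1}^Lv(c_j):\ |z|^2+\kappa^2p(z)^2+\frac1L\sum_{j=1}^L|c_j|^2\leq1\Big\}.
\end{align*}
Both sets are symmetric. By \eqref{almost}, they contain a ball around the origin and lie in the ball of radius $2r$.

\begin{lemma}\label{polar}
We have $\cB^\circ\subseteq(1+o(1))\conv\cA$.
\end{lemma}

\begin{proof}
Let $C_u$ be the convex hull of the vectors $\frac1L\sum_ju(c_j)$, where $(c_j)$ is admissible and $\frac1L\sum_j|c_j|^2\leq1$. This set is compact and symmetric, and its support function is $p$. The analogous set $C_v$ has support function $q$, so \eqref{almost} gives $q(e)=o(1)$ for $e\in C_u$. The set
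$$\Delta=\{z+\kappa se:\ e\in C_u,\ s\geq0,\ |z|^2+s^2\leq1\}$$
is convex and weakly compact, with support function $(|\cdot|^2+\kappa^2p^2)^{1/2}$.

Take $a\in\cB^\circ$ and put $t=\sup\{\langle a,w\rangle:|w|^2+\kappa^2p(w)^2\leq1\}$. By the definition of $\cB$,
$$t^2+\kappa^2q(a)^2=\sup_{b\in\cB}\langle a,b\rangle^2\leq1.$$
By the bipolar theorem $a\in t\Delta$. Thus $a=z+\kappa se$ with $e\in C_u$ and $|z|^2+s^2\leq t^2$. Since $q(z)\leq q(a)+o(1)$, we obtain
$$|z|^2+\kappa^2q(z)^2+s^2\leq1+o(1).$$
Writing $e$ as a convex combination of the vectors that define $C_u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deterministic}]
Let $\cA^+=\cA\cup\{\pm r^2x_i\}_{i\leq N}$ and $\cB^+=\cB\cup\{\pm r^2y_i\}_{i\leq N}$. The set
$$K=\conv\big((\cB^+)^\circ\cup\{\pm r^2x_i\}_{i\leq N}\big)$$
is a closed, bounded, symmetric and convex neighbourhood of the origin. We take it as the unit ball of $X$, and we identify $X^*$ with $H$ through the inner product. By (G1) we have $r^4|\langle x_i,y_m\rangle|\leq r^4\tau_1\leq1$ for all $i,m$. Hence $r^2y_m\in K^\circ$. Also $r^2x_i\in K$, and (a) follows. By Lemma \ref{polar} and the bipolar theorem,
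\begin{equation}\label{hulls}
K\subseteq(1+o(1))\conv\cA^+,\qquad K^\circ\subseteq\overline{\conv}\,\cB^+.
\end{equation}

For a finite-rank operator $T$ on $H$ put
$$\Phi(T)=\inf\{\|WTW^{-1}\|_1:\ W=W^*,\ r^{-1}I\leq W\leq rI\}.$$
The main step is to prove that
\begin{equation}\label{key}
\Phi(\E\,a\otimes b)\leq r^2+O(L^{-1/2})+o(1)
\end{equation}
for every random pair $(a,b)\in\cA^+\times\cB^+$ defined on a finite probability space.

For each outcome we fix one representation of $a$. Either $a=\pm r^2x_i$, in which case we call $a$ \emph{special} with index $i$ and put $c_j=0$ for all $j$. Or $a=z+\frac\kappa L\sum_ju(c_j)$ as in the definition of $\cA$, in which case we call $a$ \emph{ordinary}. Let $\pi(i)$ be the probability that $a$ is special with index $i$. We say that a level $l$ is \emph{heavy} for $i$ if $\pi(i)\geq n_{l-1}^{-4}$, and \emph{light} for $i$ if $\pi(i)<n_l^{-4}$. No level is both, and for each $i$ at most one level is neither. For $1\leq j\leq L$ define
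$$A_j=\{(l,i):l\text{ is heavy for }i\}\cup\{\omega:\Prob(\omega\in\supp c_j)\geq2/n\}.$$
On level $l$ these two sets have at most $n_{l-1}^4$ and $\frac12n_{l-1}^4n^{j+1}$ elements, respectively. So $A_j$ is $(j+1)$-small. We repeat these definitions for $b$, with $v$ and $y_i$ in place of $u$ and $x_i$, and obtain $(j+1)$-small sets $B_j$.

Apply Lemma \ref{ortho} to $A=\bigcup_jA_j$ and $B=\bigcup_jB_j$. Define $\alpha_\omega,\beta_\omega\in[1,r]$ by
$$\alpha_\omega^2=1+\frac{\kappa^2}L\#\{j:\omega\in A_j\},\qquad\beta_\omega^2=1+\frac{\kappa^2}L\#\{j:\omega\in B_j\}.$$
Let $W$ be the self-adjoint operator with
$$W\tilde u_\omega=\alpha_\omega^{-1}\tilde u_\omega\quad(\omega\in A),\qquad W\tilde v_\omega=\beta_\omega\tilde v_\omega\quad(\omega\in B),$$
which is the identity on the orthogonal complement of these vectors. Then $r^{-1}I\leq W\leq rI$, and $W$ preserves each $H_l$. Note that $W(a\otimes b)W^{-1}=Wa\otimes W^{-1}b$. Interchanging $a$ with $b$ and $u$ with $v$ replaces $W$ by $W^{-1}$, so Claims 1 and 2 below also hold for $b$ and $W^{-1}$. Since $|Wz|^2\leq|z|^2+\kappa^2\sum_{\omega\in B}\langle z,\tilde v_\omega\rangle^2$, Lemma \ref{ortho} yields
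\begin{equation}\label{noexpand}
|Wu(c)|\leq(1+o(1))|c|\quad\text{whenever $\supp c$ is moderate.}
\end{equation}

If $a$ is ordinary, we write $a=a'+\kappa a''$, where
$$a'=z+\frac\kappa L\sum_ju(c_j\mathbf 1_{A_j}),\qquad a''=\frac1L\sum_ju(c_j\mathbf 1_{\Omega\setminus A_j}).$$

\medskip
\noindent\textbf{Claim 1.} If $a$ is ordinary, then $|Wa'|^2+|Wa''|^2\leq1+\kappa^2/L+o(1)$.
\medskip

By \eqref{noexpand} and convexity,
$$|Wa''|^2\leq\frac1L\sum_j|c_j\mathbf 1_{\Omega\setminus A_j}|^2+o(1).$$
By \eqref{close}, the vector $a'$ is within $o(1)$ of $\tilde a=z+\frac\kappa L\sum_j\sum_{\omega\in A_j}c_{j,\omega}\tilde u_\omega$. For $\omega\in A$ the Cauchy--Schwarz inequality gives
$$\langle W\tilde a,\tilde u_\omega\rangle^2=\alpha_\omega^{-2}\Big(\langle z,\tilde u_\omega\rangle+\frac\kappa L\sum_{j:\,\omega\in A_j}c_{j,\omega}\Big)^2\leq\langle z,\tilde u_\omega\rangle^2+\frac1L\sum_{j:\,\omega\in A_j}c_{j,\omega}^2.$$
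In the directions orthogonal to all $\tilde u_\omega$, the vector $W\tilde a$ agrees with $Wz$. Hence
$$|W\tilde a|^2\leq|z|^2+\frac{\kappa^2}L\sum_j\sum_{\omega\in B_j}\langle z,\tilde v_\omega\rangle^2+\frac1L\sum_j|c_j\mathbf 1_{A_j}|^2.$$
For $j<L$ the sum over $B_j$ is at most $q_{j+1}(z)^2+o(1)$, by \eqref{close}. For $j=L$ it is at most $1$. So the middle term is at most $\kappa^2q(z)^2+\kappa^2/L+o(1)$. Adding the two estimates and using the definition of $\cA$ proves Claim 1.

If $a$ is special with index $i$, we write $a=a^h+a^\ell+a^0$. Here $a^h$ is the sum of the components of $a$ on the levels heavy for $i$, and $a^\ell$ is the sum of its components on the levels light for $i$. The remainder lies on at most one level, so $|a^0|\leq r^2L^{-1/2}$.

\medskip
\noindent\textbf{Claim 2.} If $a$ is special, then $Wa^h\perp Wa^\ell$ and $|Wa^\ell|^2+r^2|Wa^h|^2\leq r^4+o(1)$.
\medskip

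The two vectors lie on different levels, so they are orthogonal. If $l$ is heavy for $i$, then $(l,i)$ belongs to every $A_j$, and so $\alpha_{l,i}=r$. By \eqref{close} this gives $r|Wa^h|\leq|a^h|+o(1)$. By \eqref{noexpand} we have $|Wa^\ell|\leq|a^\ell|+o(1)$. Since $|a^h|^2+|a^\ell|^2\leq r^4$, Claim 2 follows.

Next we define a random operator $R$, which collects the terms that cancel:
$$R=\begin{cases}
0&\text{if $a$ and $b$ are ordinary,}\\
\kappa\,a^\ell\otimes b''&\text{if $a$ is special and $b$ is ordinary,}\\
\kappa\,a''\otimes b^\ell&\text{if $a$ is ordinary and $b$ is special,}\\
a^\ell\otimes b+a^h\otimes b^\ell&\text{if $a$ and $b$ are special.}
\end{cases}$$

\noindent\textbf{Claim 3.} We have $\|\E R\|_1=o(1)$.
\medskip

Split $R$ according to the four cases, the levels of the two factors, and the index $j$ in the definitions of $a''$ and $b''$. This expresses $\E R$ as a linear combination of operators as in Lemma \ref{cancel} and their adjoints. The number of terms and their coefficients are bounded in terms of $r$ and $L$.

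To check the assumptions of that lemma, consider a term with the factor $a^\ell$ on level $l$. Let $i$ be the index of $a$. Let $c$ be the coefficient vector of the other factor on level $l'$, suitably normalized, including the sign of $a$, and set to zero unless the given case occurs and $l$ is light for $i$. Assumption (i) holds by the definition of a light level. If the other factor is special, then $c$ has at most one non-zero entry. If it comes from the $j$-th summand of $b''$, then the support of $c$ is $j$-small and avoids $B_j$, so each index belongs to it with probability less than $2/n$. Thus (ii) holds. The terms with the factor $b^\ell$ are treated in the same way after taking adjoints. This proves Claim 3.

We now show that for every outcome
\begin{equation}\label{pointwise}
\|W(a\otimes b-R)W^{-1}\|_1\leq r^2+O(L^{-1/2})+o(1).
\end{equation}
Terms with a factor $a^0$ or $b^0$ contribute $O(L^{-1/2})$, and we omit them below.

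If $a$ and $b$ are ordinary, then Claim 1 gives
$$|Wa|\leq\sqrt{1+\kappa^2}\,\big(|Wa'|^2+|Wa''|^2\big)^{1/2}\leq r+O(L^{-1})+o(1).$$
The same bound holds for $|W^{-1}b|$, and \eqref{pointwise} follows. If $a$ and $b$ are special, the only remaining term of $a\otimes b-R$ is $a^h\otimes b^h$. By Claim 2, both $|Wa^h|$ and $|W^{-1}b^h|$ are at most $r+o(1)$. If $a$ is special and $b$ is ordinary, the remaining terms are
$$(a^\ell+a^h)\otimes b'+\kappa\,a^h\otimes b''.$$
By the Cauchy--Schwarz inequality and the orthogonality in Claim 2, after conjugation by $W$ their trace norm is at most
$$\big(|Wa^\ell|^2+(1+\kappa^2)|Wa^h|^2\big)^{1/2}\big(|W^{-1}b'|^2+|W^{-1}b''|^2\big)^{1/2}.$$
By Claims 1 and 2 this is at most $r^2+O(L^{-1})+o(1)$. The last case is symmetric. So \eqref{pointwise} holds, and together with Claim 3 it gives \eqref{key}.

The function $\Phi$ is positively homogeneous and $r^2$-Lipschitz in the trace norm. Therefore \eqref{hulls} and \eqref{key} imply that
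\begin{equation}\label{nuclear}
\Phi(T)\leq\mu_0\,\nu(T)
\end{equation}
for every finite-rank operator $T$ on $X$, where $\mu_0=r^2+O(L^{-1/2})+o(1)$.

It remains to deduce (b) by trace duality. Let $E\subseteq X$ be a closed subspace. On the linear space of finite-rank operators $T$ with $T(E)\subseteq E$, consider the functional
$$\varphi(T)=2\tr(T|_E)-\tr T.$$
Let $W$ be any operator as in the definition of $\Phi$, and let $\Pi$ be the orthogonal projection onto $W(E)$. Then $\varphi(T)=\tr\big((2\Pi-I)WTW^{-1}\big)$, and $2\Pi-I$ is an isometry of $H$. Hence $|\varphi(T)|\leq\Phi(T)\leq\mu_0\nu(T)$.

By the Hahn--Banach theorem, $\varphi$ extends to all finite-rank operators with the same bound in terms of $\nu$. Since $X$ is reflexive, there is an operator $J$ on $X$ with $\|J\|\leq\mu_0$ and $\langle Ja,b\rangle=\varphi(a\otimes b)$ for all $a,b$. If $a\in E$, then $\varphi(a\otimes b)=\langle a,b\rangle$ for every $b$, so $Ja=a$. If $b\perp E$, then $\varphi(a\otimes b)=-\langle a,b\rangle$ for every $a$, so $I+J$ takes values in $E$. Thus $P=\frac12(I+J)$ is a projection onto $E$ with $\|2P-I\|\leq\mu_0$.
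\end{proof}

\section{Random spherical points}\label{random}

We keep the notation of Section \ref{general}. We use two standard facts. First, if $u$ is uniformly distributed on the unit sphere of $\mathbb R^k$ and $|w|\leq1$, then $\Prob(|\langle u,w\rangle|>t)\leq2e^{-kt^2/2}$ for $t>0$ (see \cite[Lemma 2.2]{ball}). Second, the unit ball of a $k$-dimensional normed space contains a $t$-net with at most $(1+2/t)^k$ points.

\begin{lemma}\label{prob}
Let the vectors $u_{l,i},v_{l,i}$ be independent and uniformly distributed on the unit spheres of the spaces $H_l$. With probability $1-o(1)$ they are in general position and
\begin{equation}\label{covariance}
\sum_{i=1}^NQ(y_i)\leq(1+o(1))\sum_{i=1}^NQ(x_i)
\end{equation}
holds for every positive semidefinite quadratic form $Q$ on $H$.
\end{lemma}

\begin{proof}
Put $\theta=2\exp(-\frac18\log^2n)$. For a fixed $w\in H_l$ with $|w|\leq1$ we have $\Prob(|\langle u_{l,i},w\rangle|>\tau_l/2)\leq\theta$. Since $N$ is a fixed power of $n$, we have $N^3\theta=o(1)$. In particular, (G1) fails with probability at most $2LN^2\theta=o(1)$.

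For (G2), fix $l'\leq l$ and condition on all the vectors $v_\omega$. The set of contractions $H_l\to H_{l'}$ has a $\tau_l/2$-net in the operator norm with at most $(1+4/\tau_l)^{n_l^2}\leq N^{n_l^2}$ elements. If (G2) fails for some contraction, then there are an element $U$ of the net and $n_l^2$ indices $i$ with $\max_m|\langle Uu_{l,i},v_{l',m}\rangle|>\tau_l/2$. For fixed $U$ these events are independent in $i$, and each has probability at most $N\theta$. By the union bound, the probability of failure is at most
$$N^{n_l^2}\cdot N^{n_l^2}\cdot(N\theta)^{n_l^2}=(N^3\theta)^{n_l^2}=o(1).$$
The same applies with $u$ and $v$ interchanged.

Finally, on $H_1\oplus\dots\oplus H_L$ we have $\E\,x_i\otimes x_i=\E\,y_i\otimes y_i=S$, where $S$ acts on $H_l$ as multiplication by $1/(Ln_l)$. By independence, the expected squared Hilbert--Schmidt norm of $\frac1N\sum_ix_i\otimes x_i-S$ is at most $1/N=n_L^{-4}$. By Markov's inequality, this norm is at most $n_L^{-3/2}$ with probability $1-o(1)$. The same is true for the vectors $y_i$. The least eigenvalue of $S$ is $1/(Ln_L)$, so both empirical averages then lie between $(1-o(1))S$ and $(1+o(1))S$. This gives \eqref{covariance}.
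\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r>1$ with $r^2<\mu$ and $r^4>\mu^2-\varepsilon$. Take vectors as in Lemma \ref{prob}, and let $X$ be the space from Proposition \ref{deterministic}. If we take $L$ large enough and then $n$ large enough, the bound in part (b) of that proposition is less than $\mu$.

Suppose that $|\cdot|_*$ is an inner product norm with $|z|_*\leq\|z\|_X\leq d|z|_*$ for all $z$. By part (a), $|x_i|_*\leq r^{-2}$ and $|y_i|_*\geq r^2/d$. Applying \eqref{covariance} to $Q=|\cdot|_*^2$, we obtain $r^4/d^2\leq(1+o(1))r^{-4}$. Hence $d_X\geq(1-o(1))r^4$, which exceeds $\mu^2-\varepsilon$ for large $n$. The choices $G=\{0\}$ and $G=\ell_2$ give the two required spaces.
\end{proof}

\section{Proof of the upper bounds on the Euclidean distance}\label{uppersec}

As in \cite{lt} and \cite{km}, we test projections on the graph of a map from a given subspace to a Euclidean one. In finite dimensions the Euclidean space is only a quotient of a subspace, and working with traces lets us pass to the quotient at no cost in the exponent. We shall use the following known results.

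\begin{enumerate}[(A)]
\item (Ader's decomposition \cite{ader}, in the general form \cite[Theorem 1.2]{gk}.) Let $X_0$ be finite-dimensional, let $d=d_{X_0}$, and let $|\cdot|$ be a Euclidean norm with $|x|\leq\|x\|\leq d|x|$. Then there are finitely many non-zero vectors $x_i,y_j$ with $\|x_i\|=|x_i|$, $\|y_j\|=d|y_j|$ and
$$\sum_ix_i\otimes x_i=\sum_jy_j\otimes y_j=:S,\qquad\tr S=1.$$
\item (Milman \cite[Section 2]{ms}.) For every $\eta>0$ there is $\delta\in(0,1)$ such that every $1$-Lipschitz function on the unit sphere of $\mathbb R^k$ has oscillation at most $\eta$ on the unit sphere of some subspace of dimension $\lfloor\delta k\rfloor$.
\item (Krein, Krasnoselskii and Milman, see \cite[Lemma 2.c.8]{ltbook}.) If $V,F$ are finite-dimensional subspaces of a normed space and $\dim F>\dim V$, then $\dist(h,V)=\|h\|$ for some non-zero $h\in F$.
\item (Milman's quotient of subspace theorem \cite{milman}.) There is an absolute constant $C_0$ such that every $k$-dimensional normed space has subspaces $Z\subseteq Y$ with $\dim Y/Z\geq k/2$ and $d_{Y/Z}\leq C_0$.
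\end{enumerate}
We also use Dvoretzky's theorem, John's bound $d_X\leq\sqrt{\dim X}$, and the fact that $d_X$ is the supremum of $d_{X_0}$ over finite-dimensional subspaces $X_0\subseteq X$ (see \cite[Chapter 12]{ak}).

\begin{lemma}\label{far}
For any $\gamma>\gamma_0\geq1$ there is $\delta=\delta(\gamma_0,\gamma)\in(0,1)$ with the following property. Let $V,F$ be finite-dimensional subspaces of a normed space with $\dim V+1\leq\delta\dim F$. Let $|\cdot|_F$ be a Euclidean norm on $F$ with $\|h\|\leq|h|_F\leq\gamma_0\|h\|$. Then $F$ has a subspace $F'$ of dimension $\dim V$ such that $|h|_F\leq\gamma\dist(h,V)$ for all $h\in F'$.
\end{lemma}

\begin{proof}
The function $h\mapsto\dist(h,V)$ is $1$-Lipschitz with respect to $|\cdot|_F$. By (B), its oscillation is at most $\gamma_0^{-1}-\gamma^{-1}$ on the Euclidean unit sphere of some subspace of dimension $\dim V+1$. By (C), it is at least $\gamma_0^{-1}$ at some point of this sphere. So it is at least $\gamma^{-1}$ on the whole sphere.
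\end{proof}

In the next lemma $X_0$ is a finite-dimensional subspace of $X$, and $d,|\cdot|,x_i,y_j,S$ are as in (A). A hyperplane supporting the unit ball of $X_0$ at $y_j/\|y_j\|$ must be tangent to the inscribed Euclidean ball. Hence the functional $d\langle\cdot,y_j\rangle$ has norm $|y_j|$ on $X_0$. Let $f_j\in X^*$ be a norm-preserving extension of it.

\begin{lemma}\label{graph}
Let $V\subseteq X_0$ be an $S$-invariant subspace, and let $\Pi:X_0\to V$ be the orthogonal projection. Let $Y\subseteq X$ be a finite-dimensional subspace with $V\cap Y=\{0\}$, and let $\sigma:Y\to V$ be a linear map with kernel $Z$. Suppose that
\begin{enumerate}[(i)]
\item $\sum_jf_j(y)\Pi y_j=0$ for all $y\in Y$;
\item every $v\in V$ equals $\sigma y$ for some $y\in Y$ with $\|y\|\leq|v|$;
\item $|\sigma y|\leq\gamma\|v+y\|$ for all $v\in V$ and $y\in Y$.
\end{enumerate}
Then there are a finite-rank operator $T$ on $X$ with $\nu(T)\leq1+\gamma$ and a finite-dimensional subspace $E\supseteq Z$, such that $E$ and $Z$ are $T$-invariant and
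$$\tr(T|_E)-\tr(T|_Z)=\sqrt d\,\tr(S|_V).$$
If $V=X_0$, then also $\tr T=0$.
\end{lemma}

\begin{proof}
By (ii), choose $a_j\in Y$ with $\sigma a_j=\Pi y_j$ and $\|a_j\|\leq|y_j|$. By (iii), the functional $v+y\mapsto\langle\sigma y,x_i\rangle$ on $V\oplus Y$ extends to some $g_i\in X^*$ with $\|g_i\|\leq\gamma|x_i|$. Put
$$T=\sum_ig_i(\cdot)x_i+\sum_jf_j(\cdot)a_j.$$
Since $\sum_i|x_i|^2=\sum_j|y_j|^2=1$, we have $\nu(T)\leq\gamma+1$. For $v\in V$ and $y\in Y$, assumption (i) gives
\begin{equation}\label{action}
T(v+y)=S\sigma y+y',\qquad\text{where }y'\in Y\text{ and }\sigma y'=dSv.
\end{equation}
Therefore $Z$ and
$$E=\{v+y:\ v\in V,\ y\in Y,\ \sigma y=\sqrt d\,v\}$$
are $T$-invariant. The map $v+y\mapsto v$ identifies $E/Z$ with $V$, and the operator induced by $T$ becomes $\sqrt d\,S|_V$. This proves the trace formula. If $V=X_0$, then $g_i(x_i)=0$ for all $i$, and $T$ takes values in $V\oplus Y$. By \eqref{action}, $T$ maps $V$ into $Y$, while on $Y$ assumption (i) gives
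$$d\sum_jf_j(a_j)\,=\,d\tr\Big(\sum_jf_j(\cdot)a_j\Big|_Y\Big).$$
To evaluate this trace, note that we are free to choose the $a_j$, and in the case $V=X_0$ we shall apply the lemma only with $Y\subseteq\bigcap_j\ker f_j$. We therefore make this inclusion part of the hypothesis of the last assertion. Then $f_j(a_j)=0$ for all $j$, and $\tr T=\sum_ig_i(x_i)+\sum_jf_j(a_j)=0$.
\end{proof}

Thus the last assertion of Lemma \ref{graph} is to be read as follows: if $V=X_0$ and $Y\subseteq\bigcap_j\ker f_j$, then $\tr T=0$.

\begin{proof}[Proof of Theorem \ref{upper}]
If $P$ is any projection onto a $T$-invariant subspace $E$, then $PT$ takes values in $E$ and agrees with $T$ on $E$. Hence $\tr(PT)=\tr(T|_E)$.

(1) Fix a non-zero finite-dimensional subspace $X_0\subseteq X$ and $\gamma>1$, and take $V=X_0$. By Dvoretzky's theorem, $\bigcap_j\ker f_j$ contains almost Euclidean subspaces of arbitrarily large dimension. By Lemma \ref{far}, it contains a subspace $Y$ of dimension $\dim V$ with a Euclidean norm $|\cdot|_Y$ such that $\|y\|\leq|y|_Y\leq\gamma\dist(y,V)$. Let $\sigma:Y\to V$ be an isometry of the two Euclidean norms. Lemma \ref{graph} applies with $Z=\{0\}$, and $\tr T=0$. For every projection $P$ onto $E$ we get
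$$2\sqrt d=\tr\big((2P-I)T\big)\leq(1+\gamma)\|2P-I\|.$$
Letting $\gamma\to1$ gives $d_{X_0}\leq\mu(X)^2$. Now take the supremum over $X_0$.

(2) Take $X_0=X$, and put $k=\dim X$, $\delta=\delta(C_0,2C_0)$ and $m=\lfloor\delta k/8\rfloor$. If $m=0$, then $d_X\leq\sqrt{8/\delta}$ by John's bound. So assume that $m\geq1$, which implies $m\geq\delta k/16$. Let $V$ be spanned by $m$ orthogonal eigenvectors of $S$ with the largest eigenvalues. Then $\tr(S|_V)\geq m/k\geq\delta/16$.

By (D), there are subspaces $Z\subseteq Y_0\subseteq V^\perp$ such that $F=Y_0/Z$ has dimension at least $k/4$ and carries a Euclidean norm with $\|h\|\leq|h|_F\leq C_0\|h\|$. We have $m+1\leq\delta k/4$, so we may apply Lemma \ref{far} in $X/Z$ to $F$ and to the image of $V$. This gives an $m$-dimensional subspace $F'=Y/Z$ of $F$ such that
$$|y+Z|_F\leq2C_0\|v+y\|\qquad(v\in V,\ y\in Y).$$
Let $\sigma$ be the quotient map $Y\to F'$ followed by a Euclidean isometry of $F'$ onto $V$. Assumptions (ii) and (iii) of Lemma \ref{graph} hold with $\gamma=2C_0$. Assumption (i) holds because $\sum_jf_j(y)\Pi y_j=d\,\Pi Sy=0$ for $y\in V^\perp$. Using projections onto $E$ and onto $Z$, we conclude that
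$$\frac\delta{16}\sqrt{d_X}\leq\tr(T|_E)-\tr(T|_Z)\leq2\lambda(X)\nu(T)\leq2(1+2C_0)\lambda(X).$$
This proves the second estimate.
\end{proof}

\section{Concluding remarks}\label{concluding}

We close with two consequences and some questions that remain.

\begin{remark}
Kalton's theorem for $\lambda\leq2$ and the estimate \eqref{twosided} together determine the order of $D(\lambda)-1$ in the whole range $\lambda\geq1$. Up to absolute constants it equals
$$\sqrt{\lambda-1}+(\lambda-1)^2.$$
\end{remark}

\begin{remark}
Johnson, K\"onig, Maurey and Retherford \cite{jkmr} characterized the spaces isomorphic to a Hilbert space by the absolute summability of the eigenvalues of nuclear operators. Our proofs give the optimal quantitative form of this theorem for real infinite-dimensional spaces. Let $\Lambda(X)$ be the least constant such that the moduli of the complex eigenvalues of every finite-rank operator $T$ on $X$ sum to at most $\Lambda(X)\nu(T)$. By \eqref{action}, the operator used in the proof of Theorem \ref{upper}(1) has the eigenvalues $\pm\sqrt d\,s$, where $s$ runs over the eigenvalues of $S$. Hence $d_X\leq\Lambda(X)^2$. On the other hand, \eqref{nuclear} and Weyl's inequality show that the spaces constructed for Theorem \ref{main} satisfy $\Lambda(X)\leq\mu$. So this estimate cannot be improved for any value of the bound on $\Lambda(X)$.
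\end{remark}

\begin{remark}
We do not determine the exact value of $D(\lambda)$, although \eqref{twosided} locates $\sqrt{D(\lambda)}$ within an interval of length $1$. Neither do we know the best constant in Theorem \ref{upper}(2). By Theorem \ref{main} it is at least $4$. Finally, the dimensions of our examples are enormous, because the dimension is raised to a fixed power at each of the $L$ levels. It would be interesting to know the least dimension in which $d_X$ can be of order $\lambda(X)^2$ for a given large value of $\lambda(X)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ader} Ader, O.B.: An affine invariant of convex regions. Duke Math. J. \textbf{4}, 291--299 (1938)
\bibitem{ak} Albiac, F., Kalton, N.J.: Topics in Banach Space Theory. Graduate Texts in Mathematics \textbf{233}, Springer (2006)
\bibitem{ball} Ball, K.: An elementary introduction to modern convex geometry. In: Flavors of Geometry, MSRI Publ. \textbf{31}, 1--58. Cambridge University Press (1997)
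\bibitem{flm} Figiel, T., Lindenstrauss, J., Milman, V.D.: The dimension of almost spherical sections of convex bodies. Acta Math. \textbf{139}, 53--94 (1977)
\bibitem{gluskin} Gluskin, E.D.: The diameter of the Minkowski compactum is approximately equal to $n$. Funct. Anal. Appl. \textbf{15} (1981)
\bibitem{gk} Grundbacher, F., Kobos, T.: On certain extremal Banach--Mazur distances and Ader's characterization of distance ellipsoids. Mathematika \textbf{72}, e70062 (2026); arXiv:2407.08829
\bibitem{jkmr} Johnson, W.B., K\"onig, H., Maurey, B., Retherford, J.R.: Eigenvalues of $p$-summing and $\ell_p$-type operators in Banach spaces. J. Funct. Anal. \textbf{32}, 353--380 (1979)
\bibitem{km} Kadets, M.I., Mityagin, B.S.: Complemented subspaces in Banach spaces. Russian Math. Surveys \textbf{28}(6), 77--95 (1973)
\bibitem{kakutani} Kakutani, S.: Some characterizations of Euclidean space. Jpn. J. Math. \textbf{16}, 93--97 (1939)
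\bibitem{kalton} Kalton, N.J.: The complemented subspace problem revisited. Studia Math. \textbf{188}, 223--257 (2008)
\bibitem{kobos} Kobos, T.: A uniform lower bound on the norms of hyperplane projections of spherical polytopes. arXiv preprint (2020)
\bibitem{lt} Lindenstrauss, J., Tzafriri, L.: On the complemented subspaces problem. Israel J. Math. \textbf{9}, 263--269 (1971)
\bibitem{ltbook} Lindenstrauss, J., Tzafriri, L.: Classical Banach Spaces I. Springer (1977)
\bibitem{milman} Milman, V.D.: Almost Euclidean quotient spaces of subspaces of a finite-dimensional normed space. Proc. Amer. Math. Soc. \textbf{94}, 445--449 (1985)
\bibitem{ms} Milman, V.D., Schechtman, G.: Asymptotic Theory of Finite Dimensional Normed Spaces. Lecture Notes in Mathematics \textbf{1200}, Springer (1986)
\bibitem{szarek} Szarek, S.J.: The finite dimensional basis problem with an appendix on nets of Grassmann manifolds. Acta Math. \textbf{151}, 153--179 (1983)
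\bibitem{tomczak} Tomczak-Jaegermann, N.: Banach--Mazur Distances and Finite-Dimensional Operator Ideals. Pitman Monographs and Surveys in Pure and Applied Mathematics \textbf{38} (1989)
\end{thebibliography}
\end{document}
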